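\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal bound for tangent martingales]{The optimal $L^p$-bound for tangent martingales\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the $L^p$-estimate for tangent martingales depends on the Banach space $X$. In discrete and in continuous time it holds with the constant $\beta_{p,X}+\kappa\hbar_{p,X}$, where $\beta_{p,X}$ is the UMD constant, $\hbar_{p,X}$ is the norm of the Hilbert transform, and $\kappa=\pi^2/(6\Cl(\pi/3))=1.6207\ldots$, with $\Cl$ the Clausen function. In every space this bound is within the factor $1+\kappa$ of the best constant. It is asymptotically attained for every prescribed ratio of $\beta_{p,X}$ and $\hbar_{p,X}$, so neither coefficient can be lowered. We also find, up to universal factors, the best constant in Yaroslavtsev's maximal inequality for all $1\le p<\infty$.
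\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two martingale difference sequences $(d_n)$ and $(e_n)$ with values in a Banach space $X$ are \emph{tangent} if, for every $n$, the variables $d_n$ and $e_n$ have the same conditional law given $\F_{n-1}$. How much larger than $\sum d_n$ can $\sum e_n$ be? McConnell \cite{MC} and Hitczenko \cite{Hit} proved that the $L^p$-norms of such sums, $1<p<\infty$, are comparable exactly when $X$ has the UMD property. Comparing both sums with a decoupled one gives the constant $\beta_{p,X}^2$, where $\beta_{p,X}$ is the UMD constant (see \cite[Section 4.4]{HNVW}).

In continuous time the conditional laws are replaced by the \emph{local characteristics} $([\![M^c]\!],\nu^M)$, see Subsection \ref{subsec:char}. The real-valued comparison theorem is due to Kallenberg \cite{Kal}. The vector-valued one is the main estimate of \cite{Y}; see \cite{BY} for related tail estimates.

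\begin{theorem}[{Yaroslavtsev \cite[Theorem 3.7]{Y}}]\label{thm:Y}
If $X$ is UMD and $1\le p<\infty$, then all tangent $X$-valued local martingales $M$ and $N$ satisfy
\[
\E\sup_{t\ge0}\|M_t\|^p\eqsim_{p,X}\E\sup_{t\ge0}\|N_t\|^p .
\]
\end{theorem}

The proof in \cite{Y} treats the three parts of the canonical decomposition one at a time and leaves the constant unspecified. Let $\tau_{p,X}$ be the least constant such that
\[
\|N_t\|_p\le\tau_{p,X}\|M_t\|_p,\qquad t\ge0,
\]
for all tangent $X$-valued martingales. Standard examples show that $\tau_{p,X}$ dominates both $\beta_{p,X}$ and the norm $\hbar_{p,X}$ of the Hilbert transform. If the paths are continuous, then tangency implies weak differential subordination, and a theorem of Os\k{e}kowski and Yaroslavtsev \cite[Section 4]{OY} gives the constant $\beta_{p,X}+\hbar_{p,X}$. This argument is unavailable for jumps, since tangent martingales need not even jump at the same times. Lorist and van Neerven \cite{LN} recently showed that each of $\beta_{p,X}$ and $\hbar_{p,X}$ can be of the order of the square of the other. This leaves two questions.
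\begin{itemize}
\item Is $\tau_{p,X}$ bounded linearly in terms of $\beta_{p,X}$ and $\hbar_{p,X}$?
\item If so, what is the best such bound? Is it $\beta_{p,X}+\hbar_{p,X}$?
\end{itemize}

We answer both. After the preliminaries of Section \ref{sec:prelim}, we prove in Section \ref{sec:upper} that
\begin{equation}\label{eq:main}
\max\{\beta_{p,X},\hbar_{p,X}\}\le\tau_{p,X}\le\beta_{p,X}+\kappa\hbar_{p,X},\qquad
\kappa:=\frac{\pi^2}{6\Cl(\pi/3)}=1.6207\ldots,
\end{equation}
where $\Cl(s)=\sum_{k\ge1}k^{-2}\sin ks$. The upper bound holds under a hypothesis weaker than tangency, and it also replaces the quadratic bound in discrete time. The basic tangent pair is a function on a finite cycle together with its shift. The symmetric part of the shift is a martingale transform. The main work is to control the antisymmetric part by $\kappa$ times the Hilbert transform, for cycles of every length. For cycles of length four this antisymmetric part is the dyadic shift of Domelevo and Petermichl \cite{DP}, who bounded it by $1.347\,\hbar_{p,X}$. We then pass to general martingales with a single Bellman function, without the canonical decomposition.

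In Section \ref{sec:max} we deduce that the best constant in Theorem \ref{thm:Y}, written for $L^p$-norms, is $\beta_{p\vee2,X}+\hbar_{p\vee2,X}$ up to factors that depend on neither $X$ nor $p\in[1,\infty)$.

In Section \ref{sec:sharp} we show that the upper bound in \eqref{eq:main} is asymptotically attained, whatever the ratio of $\beta_{p,X}$ and $\hbar_{p,X}$. In particular, the bound $\beta_{p,X}+\hbar_{p,X}$ fails for every $1<p<\infty$ once jumps are allowed. Our spaces are modelled on those of \cite{LN}. The estimates there hold up to constant factors, so we need a different argument to obtain exact asymptotics. We do not compute the exact value of $\tau_{p,X}$ for an individual space.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real, filtrations satisfy the usual conditions, and martingales are c\`adl\`ag. We write $M^*=\sup_t\|M_t\|$ and $p'=p/(p-1)$. The groups $\T=\R/2\pi\Z$ and $\Z_m=\Z/m\Z$ carry their uniform probability measures. Constants implicit in $\lesssim$ and $\eqsim$ depend only on the parameters in the subscript. We put $G:=\Cl(\pi/3)=1.0149416\ldots$, so that $\Cl(2\pi/3)=2G/3$ and $\kappa^{-1}=6G/\pi^2$.

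\subsection{The UMD constant and the Hilbert transform}

For $1<p<\infty$, $\beta_{p,X}$ is the least constant such that
\[
\Bigl\|\sum_{k=1}^n\eps_k(f_k-f_{k-1})\Bigr\|_p\le\beta_{p,X}\|f_n\|_p
\]
for all $X$-valued martingales $(f_k)_{k=0}^n$ and all predictable signs $\eps_k$. Paley--Walsh martingales and deterministic signs give the same constant \cite[Section 4.2]{HNVW}. The Hilbert transform $\HH$ is the multiplier on $\T$ with symbol $-i\sgn n$, and $\hbar_{p,X}$ is its norm on $L^p(\T;X)$. Each of the two constants is finite exactly when $X$ is UMD \cite{Burk,Bour}. Neither increases on passing to a quotient of $X$.

\subsection{Local characteristics and tangency}\label{subsec:char}

Let $M$ be a local martingale starting at zero. Its local characteristics are the covariation form $[\![M^c]\!]_t(x^*,x^*)=[\langle M^c,x^*\rangle]_t$ of its continuous part and the compensator $\nu^M$ of its jump measure $\mu^M$ on $\R_+\times(X\setminus\{0\})$. They always exist if $X$ is UMD \cite{Y}; for finite dimensions see \cite{JS}. Two local martingales starting at zero are \emph{tangent} if they have the same local characteristics. This includes the discrete definition. Tangency is preserved by stopping and by integrating a common locally bounded predictable scalar process.

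\begin{definition}
Let $M$ and $N$ start at zero and have local characteristics. We write $N\preceq M$ if $([\![M^c]\!]-[\![N^c]\!])(x^*,x^*)$ is nondecreasing for every $x^*\in X^*$ and
\[
\E\int\phi\ud\nu^N\le\E\int\phi\ud\nu^M
\]
for every predictable $\phi:\R_+\times\Omega\times X\to\R_+$ which is convex in $x\in X$ and vanishes at $x=0$.
\end{definition}

Tangency implies $N\preceq M$, and the second condition holds whenever $\nu^N\le\nu^M$. Both tangency and $\preceq$ are preserved by bounded linear maps.

If $M,N$ are tangent martingales and $x\in X$, then
\begin{equation}\label{eq:start}
\|{\pm x}+N_t\|_p\le\tau_{p,X}\|x+M_t\|_p .
\end{equation}
Indeed, take an independent continuous martingale $(b_s)_{s\le1}$ with $b_0=0$ and $|b_1|=1$. The martingale which runs as $bx$ and then as $b_1(x+M)$ is tangent to the one which runs as $\pm bx$ and then as $b_1(\pm x+N)$. The same argument applies to the best constant $\tau^c_{p,X}\le\tau_{p,X}$ for continuous tangent martingales.

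\subsection{Brownian transforms}\label{subsec:brown}

Let $W$ be a planar Brownian motion with its natural filtration. For $f\in L^p(\F_\infty)\otimes X$ write
\[
f_t=\E(f|\F_t)=f_0+\sum_{s=1}^2\int_0^t\partial_sf\ud W^s,\qquad
T_Af:=\sum_{r,s=1}^2\int_0^\infty A_{rs}\,\partial_sf\ud W^r .
\]
We use two kinds of matrices (cf.\ \cite{GMS}). We call $A$ \emph{even} if it is a predictable process with values $\pm I$, and \emph{odd} if it is the constant rotation by $\pi/2$. For operator norms in $L^p(\Omega;X)$,
\begin{equation}\label{eq:brown}
\beta_{p,X}\le\sup_{A\text{ even}}\|T_A\|\le\tau^c_{p,X},\qquad
\hbar_{p,X}\le\|T_A\|\le\tau^c_{p,X}\quad(A\text{ odd}).
\end{equation}
For the bound on $\beta_{p,X}$, embed a Paley--Walsh martingale using the successive times at which $W^1$ has moved by $\pm1$. For the bound on $\hbar_{p,X}$, evaluate a trigonometric polynomial at the exit point of $W$ from the unit disc and use the Cauchy--Riemann equations. Finally, $f-f_0$ and $T_Af$ generate continuous tangent martingales, so $\|T_A\|\le\tau^c_{p,X}$ follows by averaging over the sign in \eqref{eq:start}.

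\section{Tangent martingales: the upper bound}\label{sec:upper}

\subsection{Main results}

The two main results are as follows.

\begin{theorem}\label{thm:upper}
Let $X$ be a UMD Banach space and $1<p<\infty$. Let $M$ be an $X$-valued martingale and $N$ an $X$-valued local martingale which is tangent to $M$ or, more generally, satisfies $N\preceq M$. Then
\[
\|N_t\|_p\le(\beta_{p,X}+\kappa\hbar_{p,X})\|M_t\|_p,\qquad t\ge0 .
\]
\end{theorem}

Together with \eqref{eq:brown} this gives \eqref{eq:main} for every Banach space.

\begin{theorem}\label{thm:sharp}
Let $a,b\ge0$ and $a+b>0$. There are finite dimensional Banach spaces $X_k$ such that for every $1<p<\infty$, as $k\to\infty$,
\[
\beta_{p,X_k}/k\to a,\qquad \hbar_{p,X_k}/k\to b,\qquad \tau_{p,X_k}/k\to a+\kappa b .
\]
Consequently, for each $p$ the bound $\tau_{p,X}\le c_1\beta_{p,X}+c_2\hbar_{p,X}$ holds for all UMD spaces if and only if $c_1\ge1$ and $c_2\ge\kappa$.
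\end{theorem}

Theorem \ref{thm:upper} is proved in Subsections \ref{subsec:cyc}--\ref{subsec:ito}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection{Cyclic differences and the Hilbert transform}\label{subsec:cyc}

In this subsection and the next, $X$ is finite dimensional. For a convex $B:X\times X^*\to\R$ and a bounded random vector $F=(f,g)$ in $X\times X^*$, set $J_B(F):=\E B(F)-B(\E F)$.

\begin{proposition}\label{prop:cyc}
Suppose that $B$ is convex and
\begin{equation}\label{eq:BH}
\Bigl|\int_\T\langle\HH f,g\rangle\Bigr|\le J_B(F)
\end{equation}
for all bounded measurable $F=(f,g)$ on $\T$. Then for all $m\ge1$ and all $F=(f,g)$ on $\Z_m$
\[
\Bigl|\frac1m\sum_{j\in\Z_m}\Bigl\langle\frac{f(j+1)-f(j-1)}2,g(j)\Bigr\rangle\Bigr|\le\kappa J_B(F).
\]
\end{proposition}

Write $F(j)=\sum_\theta\widehat F(\theta)e^{ij\theta}$, where $\theta$ runs through $2\pi l/m$, $l\in\Z_m$. For a bounded odd $2\pi$-periodic $\psi:\R\to\R$ put
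\[
\Gamma_\psi(F):=-i\sum_\theta\psi(\theta)\langle\widehat f(\theta),\widehat g(-\theta)\rangle ,
\]
with the duality extended bilinearly. Let $\K$ be the set of $\psi$ such that $|\Gamma_\psi(F)|\le J_B(F)$ for all $m$ and $F$. This set contains $0$, is symmetric, and is closed under averages and uniform limits. Set
\[
\psi_*(\theta):=\kappa^{-1}\sin\theta,\qquad z=z(\theta):=\tfrac13(1+2\cos\theta)\in[-\tfrac13,1].
\]
The proposition says that $\psi_*\in\K$. The next two lemmas supply elements of $\K$.

\begin{lemma}\label{lem:steps}
If $\psi\in\K$ and $|a|\le1$, then $\K$ contains
\[
\psi(2\theta),\qquad a(1-z)\psi_*+z^2\psi,\qquad (1-z)(1+2z)\psi_*+\tfrac14z^2(1+3z)\psi .
\]
\end{lemma}

\begin{proof}
For the first function, apply the definition of $\K$ to $j\mapsto F(l+2j)$, average over $l\in\Z_m$, and use the convexity of $B$.

Now let $\eta:\T\to\Z$ be a step function, $F_l:=F(l+\eta)$, and $\overline F(l):=\int_\T F_l$. Then $J_B(F)=\E_lJ_B(F_l)+J_B(\overline F)$. By Parseval's identity, $\E_l\int_\T\langle\HH f_l,g_l\rangle=\Gamma_{\psi_\eta}(F)$ and $\Gamma_\psi(\overline F)=\Gamma_{\Lambda_\eta\psi}(F)$, where
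\[
\psi_\eta(\theta):=\sum_{n\in\Z}\sgn(n)\bigl|\widehat{e^{i\theta\eta}}(n)\bigr|^2,\qquad
\Lambda_\eta(\theta):=\Bigl|\int_\T e^{i\theta\eta}\Bigr|^2 .
\]
Hence $a\psi_\eta+\Lambda_\eta\psi\in\K$ by \eqref{eq:BH}. If $e^{i\theta\eta}$ has jumps $\Delta_r$ at the points $0<s_1<s_2<\dots\le2\pi$, then its $n$th Fourier coefficient is $(2\pi in)^{-1}\sum_r\Delta_re^{-ins_r}$ for $n\neq0$. Thus
\[
\psi_\eta=\frac1{\pi^2}\sum_{r<r'}\operatorname{Im}(\overline{\Delta_r}\Delta_{r'})\Cl(s_{r'}-s_r).
\]
Put $\Delta=e^{i\theta}-1$. Note that $|\Delta|^2=3(1-z)$ and $\sin2\theta=(3z-1)\sin\theta$.

First let $\eta$ take the values $0,1,2$, with jumps at $2\pi/3,4\pi/3,2\pi$. Then $(\Delta_r)=\Delta\cdot(1,e^{i\theta},-1-e^{i\theta})$. So $\psi_\eta=2G\pi^{-2}|\Delta|^2\sin\theta=(1-z)\psi_*$, and $\Lambda_\eta=z^2$.

Next let $\eta$ take the values $0,1,2,3$, with jumps at $\pi/3,\pi,5\pi/3,2\pi$. Then $(\Delta_r)=\Delta\cdot(1,e^{i\theta},e^{2i\theta},-3ze^{i\theta})$. So
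\[
\psi_\eta=G\pi^{-2}|\Delta|^2\bigl(\tfrac43\sin\theta-\tfrac23\sin2\theta+6z\sin\theta\bigr)=(1-z)(1+2z)\psi_*,
\]
and $\Lambda_\eta=z^2\cos^2(\theta/2)=z^2(1+3z)/4$.
\end{proof}

For $s>0$, bounded $\varphi$ and $z<1$ define
\[
\xi(s):=\frac3{1+2\cosh s},\qquad
\mathrm d\lambda:=\frac{4\kappa}{3\pi}\,\frac{\cosh s-1}{s^2}\,\xi(s)\ud s,\qquad
L_\varphi(z):=\int_0^\infty\frac{\varphi\ud\lambda}{1-\xi z}.
\]
The product $L_\varphi(z)\psi_*$ is understood to be $0$ when $z=1$. Further, let
\[
m_k:=\int\xi^k\ud\lambda,\qquad c:=\int\frac{3\xi^2}{3+\xi}\ud\lambda,\qquad \varphi_0:=\frac{4\xi^3}{3+\xi}.
\]
Polynomial division under the integral sign gives
\begin{equation}\label{eq:division}
\begin{split}
L_1-z^4L_{\xi^4}&=m_0+m_1z+m_2z^2+m_3z^3,\\
L_1-\tfrac14z^2(1+3z)L_{\varphi_0}&=m_0+m_1z+cz^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:line}
We have $L_\varphi(z)\psi_*\in\K$ for $\varphi\in\{1,\xi^4,\varphi_0\}$. Moreover, $m_0=1$ and
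\[
0.450<m_1<0.451,\qquad 0.267<c<0.271,\qquad 0.568<m_2+m_3<0.902 .
\]
\end{lemma}

\begin{proof}
The function $x\mapsto F(\lfloor x\rfloor)$ on the circle $\R/m\Z$ has the Fourier coefficient $\widehat F(\theta)(1-e^{-it})/(it)$ at each nonzero frequency $t\in\theta+2\pi\Z$. Apply to it the Poisson multiplier $e^{-u|t|/2}$, $u\ge0$. This does not increase $J_B$, so by \eqref{eq:BH}
\[
\psi^u(\theta):=4\sin^2(\theta/2)\sum_{0\ne t\in\theta+2\pi\Z}\frac{\sgn(t)e^{-u|t|}}{t^2}
\]
belongs to $\K$. The classical identities
\[
\sgn(t)e^{-u|t|}=\frac2\pi\int_0^\infty\frac{t\cos us}{t^2+s^2}\ud s,\qquad
\sum_{t\in\theta+2\pi\Z}\frac t{t^2+s^2}=\frac{\sin\theta}{2(\cosh s-\cos\theta)}
\]
(the series is summed symmetrically) and partial fractions yield
\[
\psi^u(\theta)=\frac{2\sin\theta}\pi\int_0^\infty\frac{(\cosh s-1)\cos us}{s^2(\cosh s-\cos\theta)}\ud s=L_{\cos(u\,\cdot)}(z)\psi_*(\theta).
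\]
Averaging over $u$ shows that $L_\varphi\psi_*\in\K$ whenever $\varphi$ is the characteristic function of a symmetric law. Now
\[
\xi=\prod_{k\ge1,\,3\nmid k}\Bigl(1+\frac{9s^2}{4\pi^2k^2}\Bigr)^{-1},\qquad
\frac{4\xi}{3+\xi}=\frac1{\cosh^2(s/2)}=\prod_{k\ge1\text{ odd}}\Bigl(1+\frac{s^2}{\pi^2k^2}\Bigr)^{-2}
\]
are convergent products of characteristic functions of Laplace laws. This proves the first assertion.

For $0<\theta<\pi$ we have $L_1(z)=\psi^0/\psi_*=2\kappa\tan(\theta/2)Y(\theta)$, where $Y(\theta)=\sum_t\sgn(t)t^{-2}$ and $Y'(\theta)=-2\sum_t|t|^{-3}$. Summing these series gives
\[
Y(\tfrac{2\pi}3)=\frac{\sqrt3G}{\pi^2},\quad Y'(\tfrac{2\pi}3)=-\frac{13\zeta(3)}{2\pi^3},\quad Y(\pi)=0,\quad Y'(\pi)=-\frac{7\zeta(3)}{2\pi^3}.
\]
Put $\chi:=\kappa\zeta(3)/\pi^3=\zeta(3)/(6\pi G)$. As $\zeta(3)=1.2020569\ldots$, we have $0.06283<\chi<0.06284$. It follows that
\[
m_0=L_1(0)=1,\qquad m_1=L_1'(0)=39\chi-2,\qquad L_1(-\tfrac13)=14\chi .
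\]
The second line of \eqref{eq:division} at $z=-1/3$ now gives $c=243\chi-15$. This proves the bounds on $m_1$ and $c$.

Let $r=m_2/m_1$. Jensen's inequality for the probability measure $\xi\ud\lambda/m_1$ gives $3r/(3+r)\ge c/m_1>0.592$ and $m_3\ge m_1r^2$. Hence $r>0.73$ and $m_2+m_3>0.568$. Finally, $m_2+m_3\le2m_1$ because $\xi\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyc}]
Set
\[
b:=3m_1-1,\qquad d:=1-\tfrac c2-m_2-m_3,\qquad a:=m_3+\tfrac32d .
\]
By Lemma \ref{lem:line}, $|d|<0.3<0.35<b$ and $|a|<1$. Define
\begin{align*}
r_1&:=(1-z)(1+2z)-\tfrac14z^2(1+3z)L_{\varphi_0},\\
r_2&:=1-z+z^2\bigl(a(1-z)-z^2L_{\xi^4}\bigr).
\end{align*}
By the two lemmas, $L_1\psi_*$, $r_1\psi_*$ and $r_2\psi_*$ belong to $\K$. By \eqref{eq:division},
\begin{align*}
L_1+r_1&=2+(m_1+1)z+(c-2)z^2,\\
L_1+r_2&=2+(m_1-1)z+(m_2+a)z^2+(m_3-a)z^3 .
\end{align*}
Our choice of $a,b,d$ therefore gives the identity
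\begin{equation}\label{eq:identity}
3L_1+r_1+2r_2+b(1-z)+d\,z^2(3z-1)=6+b .
\end{equation}
Let $\psi\in\K$. By Lemma \ref{lem:steps}, $\psi^\sharp:=(1-z)\psi_*+(d/b)z^2\psi(2\theta)$ lies in $\K$. Form the convex combination of $L_1\psi_*$, $r_1\psi_*$, $r_2\psi_*$, $\psi^\sharp$ with weights proportional to $3,1,2,b$. Since $\psi_*(2\theta)=(3z-1)\psi_*(\theta)$, identity \eqref{eq:identity} shows that this combination is
\[
\psi_*(\theta)+\frac d{6+b}\,z^2\,(\psi-\psi_*)(2\theta).
\]
Iterating from $\psi=0$, we get elements of $\K$ which converge uniformly to $\psi_*$.
\end{proof}

\subsection{A cyclically concave Bellman function}

We follow Burkholder's method \cite{Burk} in its bilinear form (compare \cite{PS}).

\begin{proposition}\label{prop:U}
Let $C>\beta_{p,X}+\kappa\hbar_{p,X}$. There are $K<\infty$ and a continuous $U:X\times X\to\R$, convex in the second variable, such that
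\begin{equation}\label{eq:Usize}
\|y\|^p-C^p\|x\|^p\le U(x,y)\le K\|y\|^p,
\end{equation}
and such that for all $x,y\in X$, $m\ge1$ and $(h_j)_{j\in\Z_m}\subset X$ with mean $\bar h$
\begin{equation}\label{eq:Ucyc}
\frac1m\sum_{j\in\Z_m}U(x+h_j,y+h_{j+1})\le U(x+\bar h,y+\bar h).
\end{equation}
\end{proposition}

The proof rests on the next lemma, in which $V(x,x^*):=\|x\|^p/p+\|x^*\|^{p'}/p'$.

\begin{lemma}\label{lem:B}
There are convex functions $0\le B_1\le\beta_{p,X}V$ and $0\le B_2\le\hbar_{p,X}V$ on $X\times X^*$ such that $B_2$ satisfies \eqref{eq:BH}, and
\begin{equation}\label{eq:BU}
|\E\langle f-\E f,g\rangle|\le J_{B_1}(F)
\end{equation}
for every simple random vector $F=(f,g)$.
\end{lemma}

\begin{proof}
Let $B_1(w)$ be the infimum of
\[
\beta_{p,X}\E V(F_n)-\sum_{k=1}^n\E\,\eps_k\langle f_k-f_{k-1},g_k-g_{k-1}\rangle
\]
over all martingales $F_k=(f_k,g_k)$ on finite probability spaces with $F_0=w$, and all predictable signs. The sum equals $\E\langle\sum_k\eps_k(f_k-f_{k-1}),g_n\rangle$, so $B_1\ge0$ by the inequalities of H\"older and Young. Constant martingales give $B_1\le\beta_{p,X}V$. To get \eqref{eq:BU}, make a first step from $\E F$ to $F$ with either sign, and continue with almost optimal martingales. Inequality \eqref{eq:BU} also shows that $B_1$ is convex.

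Let $\HH_k$ be the multiplier on $\T^k$ whose symbol is $-i$ times the sign of the last nonzero coordinate of $n\in\Z^k$, and $0$ at $n=0$. Its norm on $L^p(\T^k;X)$ is at most $\hbar_{p,X}$, by Bourgain's transference argument \cite{Bour}. Indeed, if $f$ is a trigonometric polynomial and the coordinates of $l\in\mathbb N^k$ increase fast enough, then $s\mapsto(\HH_kf)(t+sl)$ is the Hilbert transform of $s\mapsto f(t+sl)$, and we can integrate over $t\in\T^k$. Let $B_2(w)$ be the infimum of
\[
\int_{\T^k}\bigl(\hbar_{p,X}V(F)-\langle\HH_kf,g\rangle\bigr)
\]
over all $k$ and all simple $F=(f,g)$ on $\T^k$ with mean $w$. As before, $0\le B_2\le\hbar_{p,X}V$.

Let $F$ be simple on $\T$. For each of its values $w$ choose an almost optimal $F^w$; after adding dummy variables, these live on a common $\T^k$. Use $(s,t)\mapsto F^{F(s)}(t)$ as a competitor for $B_2(\int F)$. The operator $\HH_{k+1}$ sends its first component to $\HH f(s)+\HH_kf^{F(s)}(t)$. Hence $\int\langle\HH f,g\rangle\le J_{B_2}(F)$. Replacing $F(s)$ by $F(-s)$ changes the sign of the left-hand side, so \eqref{eq:BH} holds for simple $F$. In particular $B_2$ is convex, hence continuous, and \eqref{eq:BH} extends to bounded $F$ by uniform approximation.
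\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
For $F$ on $\Z_m$ put $F_\pm(j)=(F(j+1)\pm F(j))/2$. Apply \eqref{eq:BU} to $F_+$ and to the uniform law on each pair $F(j),F(j+1)$. With $\E$ denoting the average over $j$, we get
\[
\E\Bigl\langle\frac{f(j+1)+f(j-1)}2-\E f,g(j)\Bigr\rangle=\E\langle f_+-\E f,g_+\rangle-\E\langle f_-,g_-\rangle\le J_{B_1}(F).
\]
Let $\eps=C-\beta_{p,X}-\kappa\hbar_{p,X}$ and $B=B_1+\kappa B_2+\eps V$. Adding the estimate of Proposition \ref{prop:cyc} for $B_2$ gives
\begin{equation}\label{eq:shift}
\E\langle f(j+1)-\E f,g(j)\rangle\le J_B(F).
\end{equation}
Define
\[
U(x,y):=pC^{p-1}\sup_{x^*\in X^*}\bigl(\langle y,x^*\rangle-B(x,x^*)\bigr).
\]
This is convex in $y$, and \eqref{eq:Usize} follows from $\eps V\le B\le CV$. The supremum is attained, at points which stay bounded when $(x,y)$ does, so $U$ is continuous. Let $f(j)=x+h_j$, and let $g(j)$ be a maximizer for $(x+h_j,y+h_{j+1})$. By \eqref{eq:shift},
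\[
\E\bigl(\langle y+h_{j+1},g(j)\rangle-B(F(j))\bigr)\le\langle y+\bar h,\E g\rangle-B(x+\bar h,\E g),
\]
which implies \eqref{eq:Ucyc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{subsec:ito}

\emph{Step 1: reductions.} We may assume that $M_t\in L^p$. The processes take values in a separable subspace. Let $(x_i^*)$ be norming for it, and let $\pi_n$ be the quotient map onto $X/\bigcap_{i\le n}\ker x_i^*$. Then $\pi_nN\preceq\pi_nM$ and $\|\pi_nN_t\|\nearrow\|N_t\|$. So we may assume that $X$ is finite dimensional.

Fix $C>\beta_{p,X}+\kappa\hbar_{p,X}$ and $\delta>0$. Convolve the function of Proposition \ref{prop:U} with a smooth probability density supported in $\{\|x\|,\|y\|\le\delta\}$, and call the result $U$ again. It is smooth, convex in $y$, of growth order at most $p$, and satisfies \eqref{eq:Ucyc}. Moreover,
\begin{equation}\label{eq:moll}
U(x,y)\ge(\|y\|-\delta)_+^p-C^p(\|x\|+\delta)^p,\qquad U(0,0)\le K\delta^p .
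\end{equation}

\emph{Step 2: a convex potential.} For $w\in X\times X$ let
\[
R_w(h,k):=U(w+(h,k))-U(w)-DU(w)(h,k).
\]
Take a chain $0=h_0,h_1,\dots,h_n=0$ and extend it by zeros to $\Z_m$, $m>n$. By \eqref{eq:Ucyc},
\[
\sum_{j<n}\bigl(U(w+(h_j,h_{j+1}))-U(w)\bigr)\le m\bigl(U(w+(\bar h,\bar h))-U(w)\bigr).
\]
Since $m\bar h=\sum_jh_j$ is fixed, letting $m\to\infty$ gives $\sum_{j<n}R_w(h_j,h_{j+1})\le0$. As in Rockafellar's theorem on cyclic monotonicity \cite{Rock}, set
\[
\phi_w(k):=\sup\Bigl\{\sum_{j<n}R_w(h_j,h_{j+1}):\ n\ge1,\ h_0=0,\ h_n=k\Bigr\}.
\]
This function is convex in $k$ and lower semicontinuous in $(w,k)$. It satisfies
\begin{equation}\label{eq:phi}
0\le R_w(0,k)\le\phi_w(k)\le-R_w(k,0),\qquad R_w(h,k)\le\phi_w(k)-\phi_w(h).
\end{equation}
In particular $\phi_w(0)=0$. The function $q_w(k):=\limsup_{\eps\searrow0}\eps^{-2}\phi_w(\eps k)$ is convex and of at most quadratic growth, and $\frac12D^2U(w)[(h,k),(h,k)]\le q_w(k)-q_w(h)$. Let $\gamma=(\gamma_1,\gamma_2)$ be a centred Gaussian vector in $X\times X$ such that the covariance of $\gamma_1$ dominates that of $\gamma_2$. Then $\gamma_1$ is distributed as $\gamma_2$ plus an independent centred vector, so
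\begin{equation}\label{eq:gauss}
\tfrac12\E D^2U(w)[\gamma,\gamma]\le\E q_w(\gamma_2)-\E q_w(\gamma_1)\le0 .
\end{equation}

\emph{Step 3: It\^o's formula.} Let $Z=(M,N)$, and fix Euclidean coordinates. The density of $[\![Z^c]\!]$ with respect to its trace is a covariance matrix whose $M$-block dominates its $N$-block. By \eqref{eq:gauss}, the continuous second order term in It\^o's formula for $U(Z)$ is nonpositive. The jump terms are $R_{Z_{s-}}(\Delta M_s,\Delta N_s)$. Thus by \eqref{eq:phi}, for every stopping time $\sigma\le t$,
\[
U(Z_\sigma)\le U(0,0)+\int_0^\sigma DU(Z_{s-})\ud Z_s+\sum_{s\le\sigma}\phi_{Z_{s-}}(\Delta N_s)-\sum_{s\le\sigma}\phi_{Z_{s-}}(\Delta M_s).
\]
Choose increasing stopping times $\sigma_n\le t$, a.s.\ eventually equal to $t$, such that the stochastic integral stopped at $\sigma_n$ is a martingale and $Z$ and $[M]$ are bounded on $[0,\sigma_n)$. For bounded $w$, \eqref{eq:phi} bounds $\phi_w(h)$ by a multiple of $\|h\|^2$ if $\|h\|\le1$, and of $\|h\|^p$ otherwise. So for $\sigma=\sigma_n$ the last sum is at most a multiple of $1+\sup_{s\le t}\|M_s\|^p$, which is integrable.

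The function $\mathbf 1_{s\le\sigma_n}\phi_{Z_{s-}}(x)$ is predictable, nonnegative, convex in $x$, and zero at $x=0$. Since $N\preceq M$, the expectation of the first sum does not exceed that of the second. Hence $\E U(Z_{\sigma_n})\le U(0,0)$. By \eqref{eq:moll}, optional stopping and Fatou's lemma,
\[
\E(\|N_t\|-\delta)_+^p\le C^p\E(\|M_t\|+\delta)^p+K\delta^p .
\]
Let $\delta\to0$ and then $C\searrow\beta_{p,X}+\kappa\hbar_{p,X}$. \qed

\section{Maximal inequalities}\label{sec:max}

We now return to the form of Theorem \ref{thm:Y}. Let $\tau^*_{p,X}$ be the least constant such that $\|N^*\|_p\le\tau^*_{p,X}\|M^*\|_p$ for all tangent $X$-valued local martingales.

\begin{theorem}
For every Banach space $X$ and every $1\le p<\infty$, with universal constants,
\[
\tau^*_{p,X}\eqsim\beta_{p\vee2,X}+\hbar_{p\vee2,X}.
\]
\end{theorem}

\begin{proof}
For $p\ge2$, stopping and Doob's inequality give $\tau_{p,X}/2\le\tau^*_{p,X}\le2\tau_{p,X}$, so \eqref{eq:main} applies. For $1\le p<2$ we use the classical devices of Davis, Garsia and Burkholder--Gundy (see \cite{Gar,HNVW}).

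\emph{The upper bound.} As above, we may assume that $X$ is finite dimensional and $M^*\in L^p$. Let $\nu=\nu^M=\nu^N$ and $D_t=\sup_{s\le t}(\|\Delta M_s\|\vee\|\Delta N_s\|)$. If $\sigma$ is the first time that $\|\Delta M\|>r$, then by tangency
\[
\PP(D_\infty>r)\le\PP(\sigma<\infty)+\E\mu^N\bigl([0,\sigma]\times\{\|x\|>r\}\bigr)=2\PP(\sigma<\infty).
\]
Hence $\|D_\infty\|_p\le4\|M^*\|_p$. Let $M'$ and $N'$ be the integrals of $x\mathbf 1_{\|x\|>2D_{s-}}$ against $\mu^M-\nu$ and $\mu^N-\nu$. The uncompensated integrals have variation at most $2D_\infty$, and compensation increases the $L^p$-norm of an increasing process by at most the factor $p$. So $\|(M')^*\|_p+\|(N')^*\|_p\lesssim\|M^*\|_p$.

The process $M''=M-M'$ has the jumps
\[
\Delta M''_s=\Delta M_s\mathbf 1_{\|\Delta M_s\|\le2D_{s-}}-\int x\mathbf 1_{\|x\|\le2D_{s-}}\,\nu(\{s\},\mathrm dx),
\]
and the jumps of $N''=N-N'$ are the same predictable function of $\Delta N_s$. Thus $M''$ and $N''$ are tangent. The predictable increasing process $P_t=\eps+4D_{t-}+\sup_{s<t}\|M''_s\|$ dominates $\|M''_t\|$. The integrals $\widetilde M=\int P^{p/2-1}\ud M''$ and $\widetilde N=\int P^{p/2-1}\ud N''$ are tangent, and integration by parts gives
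\[
\widetilde M^*\le\tfrac2pP_\infty^{p/2},\qquad (N'')^*\le2P_\infty^{1-p/2}\widetilde N^* .
\]
By H\"older's inequality, $\|(N'')^*\|_p\le2\|P_\infty\|_p^{1-p/2}\|\widetilde N^*\|_2\le4\tau^*_{2,X}\|P_\infty\|_p$. Letting $\eps\to0$ yields $\tau^*_{p,X}\lesssim\tau^*_{2,X}$.

\emph{The lower bound.} Assume $\tau^*_{p,X}<\infty$, and let $M,N$ be bounded continuous tangent martingales. Consider their increments after $\|N\|$ first exceeds $r$ and before $\|M\|$ first exceeds $\delta r$. These are tangent, so
\[
\PP(N^*>2r,\ M^*\le\delta r)\le(2\delta\tau^*_{p,X})^p\,\PP(N^*>r).
\]
Take $\delta^{-1}=16\tau^*_{p,X}$ and integrate against $2r\ud r$ to get $\frac14\|N^*\|_2^2\le\frac18\|N^*\|_2^2+\delta^{-2}\|M^*\|_2^2$. By stopping and Doob's inequality, $\tau^c_{2,X}\lesssim\tau^*_{p,X}$. Now use \eqref{eq:brown}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We construct a bilinear form on a tree, estimate Brownian transforms against it, and then turn it into a norm. The alternating signs below, and the passage from the form to the norm, follow \cite{LN}.

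\subsection{A bilinear form on a tree}

Let $n_1,n_2\ge0$, $n=n_1+n_2\ge1$ and $m=2^n$. The \emph{nodes} are the words $v=v_1\ldots v_k$ of length $|v|=k\le n$, where $v_i\in\Z_m$ for $i\le n_1$ and $v_i\in\Z_3$ for $i>n_1$. The children of $v$ are denoted by $vj$, and $v|k$ is the initial segment of length $k$. Let $\mathcal L$ be the set of leaves, i.e.\ of words of length $n$. For $x\in\R^{\mathcal L}$, let $x(v)$ be the sum of $x$ over the leaves below $v$, and let $|x|_1$ be the $\ell^1$-norm. Define $\Theta:=\sum_{|v|<n}\Theta_v$, where
\[
\Theta_v(x,y):=\begin{cases}(-1)^{|v|}\bigl(x(v)y(v)-\sum_jx(vj)y(vj)\bigr),&|v|<n_1,\\[2pt]
\sum_j\bigl(x(v(j+1))-x(v(j-1))\bigr)y(vj),&n_1\le|v|<n .\end{cases}
\]
We call the nodes of the first kind \emph{symmetric} and those of the second kind \emph{skew}. In both cases $\Theta_v(x,y)=\sum_{i\ne j}\pm x(vi)y(vj)$, so $|\Theta(x,y)|\le|x|_1|y|_1$. Put $|x|_v^2:=x(v)^2+\sum_jx(vj)^2$. Then $|\Theta_v(x,y)|\le2|x|_v|y|_v$, and for symmetric nodes the factor $2$ can be dropped.

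For $A$ as in Subsection \ref{subsec:brown}, set $K_A:=2n_1$ if $A$ is even and $K_A:=n_2/\kappa$ if $A$ is odd. In this section $V(x,y):=|x|_1^p/p+|y|_1^{p'}/p'$.

\begin{proposition}\label{prop:tree}
For every $1<p<\infty$ there is a sequence $\eps_n\to0$ such that
\[
|\E\Theta(T_Af,g)|\le K_A+\eps_nn
\]
for all even or odd $A$ and all $\R^{\mathcal L}$-valued $f,g$ with $\E V(f,g)\le1$.
\end{proposition}

We need two lemmas. In them $\F_0$ may be nontrivial. We only assume that every martingale is the sum of its initial value and a stochastic integral with respect to $W$.

The first lemma produces the constant $\kappa$. The function $S$ in its proof is, up to a factor, the entropy of lozenge tilings, which is known to solve a Monge--Amp\`ere equation \cite{KOS}.

\begin{lemma}\label{lem:triangle}
Let $\rho$ be a random probability vector on $\mathcal L$, $v$ a skew node and $\sigma$ a stopping time. Then
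\[
\E\Bigl(\int_\sigma^\infty2|\Theta_v(\partial_1\rho,\partial_2\rho)|\ud t\Bigm|\F_\sigma\Bigr)\le\kappa^{-1}\rho_\sigma(v).
\]
\end{lemma}

\begin{proof}
For probability vectors $q$ on $\Z_3$ let $S(q)=\sum_j\Cl(2\pi q_j)$. At interior points, and for $\sum_jh_j=0$, we have $-D^2S[h,h]=2\pi^2\sum_jc_jh_j^2$ with $c_j=\cot\pi q_j$. In the coordinates $h_0,h_1$ the form $\sum_jc_jh_j^2$ has determinant $c_0c_1+c_1c_2+c_2c_0=1$. It is positive definite, since $c_0+c_2>0$. Hence for vectors $h,h'$ with zero sum
\[
-\tfrac12\bigl(D^2S[h,h]+D^2S[h',h']\bigr)\ge2\pi^2|h_0h_1'-h_1h_0'|=\frac{2\pi^2}3\Bigl|\sum_j(h_{j+1}-h_{j-1})h_j'\Bigr| .
\]
The last sum does not change if constant vectors are added to $h$ and $h'$. The function $S$ is concave and symmetric. It vanishes at the vertices and has its maximum $2G$ at the centre.

For $0<r<1$ consider the martingale $q_t(j)=r\rho_t(vj)+(1-r\rho_t(v))/3$, which stays in a compact part of the interior. By concavity, $S(q_\infty)\ge2G(1-r\rho(v))$. By It\^o's formula, $r^2$ times the left-hand side in the lemma is at most
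\[
3\pi^{-2}\E\bigl(S(q_\sigma)-S(q_\infty)\bigm|\F_\sigma\bigr)\le6G\pi^{-2}r\rho_\sigma(v).
\]
Let $r\to1$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For bounded $f,g$ and even or odd $A$,
\[
|\E\Theta(T_Af,g)|\le K_A\,\E V(f,g)+C_p\,n^{2/3}\|V(f,g)\|_\infty .
\]
\end{lemma}

\begin{proof}
The idea is to replace $f$ and $g$, at each node, by multiples of a single probability vector. By scaling we may assume that $\|V(f,g)\|_\infty=1$. Write $T=T_A$ and $\eps=n^{-1/3}$. Let $\rho^f=|f|/|f|_1$ and $\rho^g=|g|/|g|_1$, with coordinatewise absolute values; if a denominator vanishes, take any fixed probability vector. Put $\rho=\rho^f/p'+\rho^g/p$, so that $|f|,|g|\lesssim_p\rho$. With the convention $0/0=0$, define
\[
\sigma_v:=\inf\{t:\rho_t(v)\ge\eps\}\in[0,\infty],\qquad
\alpha_v:=\frac{f_{\sigma_v}(v)}{\rho_{\sigma_v}(v)},\qquad
\alpha'_v:=\frac{g_{\sigma_v}(v)}{\rho_{\sigma_v}(v)} .
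\]
Then $|\alpha_v|,|\alpha_v'|\lesssim_p1$, and the times $\sigma_v$ increase along each branch. By the maximal inequality, $\sum_{|v|=k}\PP(\sigma_v<\infty)\le1/\eps$ for each $k$.

\emph{Step 1: an orthogonal decomposition.} For $w\in\mathcal L$ and $0\le k\le n$ put $f^k(w)=\alpha_{w|k}\rho(w)$. Let $f^{n+1}=f$ and $D^k=f^{k+1}-f^k$. Define $g^k$ in the same way. Since $\E(\alpha_v\rho(v)|\F_{\sigma_v})=f_{\sigma_v}(v)$, the tower property gives $\E(f^k(u)|\F_{\sigma_u})=f_{\sigma_u}(u)$ whenever $|u|\le k$. Thus
\begin{equation}\label{eq:cancel}
\E(D^k(u)|\F_{\sigma_u})=0,\qquad |u|\le k\le n .
\end{equation}
Equip $\Omega\times\mathcal L$ with the probability measure $\rho(w)\ud\PP$. By \eqref{eq:cancel}, $D^k/\rho$ is orthogonal to $\alpha_{w|l}$ for $l\le k$. So the functions $D^k/\rho$ are pairwise orthogonal. Their sum $(f-f^0)/\rho$ is bounded, hence their $L^2$-norms $\delta_k$ satisfy $\sum_k\delta_k^2\lesssim_p1$. By the Cauchy--Schwarz inequality,
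\begin{equation}\label{eq:level}
\sum_{|u|=l}\E D^k(u)^2\le\delta_k^2\qquad\text{for all }k,l.
\end{equation}

\emph{Step 2: replacement.} We claim that for any random vectors $y^v$ with $|y^v|\lesssim_p\rho$
\begin{equation}\label{eq:replace}
\Bigl|\sum_{|v|<n}\E\Theta_v\bigl(T(f-f^{|v|}),y^v\bigr)\Bigr|\lesssim_p\sqrt{n/\eps}=n^{2/3}.
\end{equation}
Write $f-f^{|v|}=\sum_{k\ge|v|}D^k$ and fix $k$. As $T$ is a contraction on $L^2$, \eqref{eq:level} shows that the nodes with $|v|=k$ contribute $\lesssim_p\delta_k$.

The nodes with $|v|<k$ contribute $\sum_{|u|=k}\E\bigl(TD^k(u)\,Y_u\bigr)$. Here $Y_u$ is a signed sum of the numbers $y^v(vj)$, where $v$ is a strict ancestor of $u$ and $vj$ is off the path to $u$. The subtrees below these $vj$ are disjoint, so $|Y_u|\lesssim_p1$. By \eqref{eq:cancel} the martingale generated by $D^k(u)$ vanishes up to time $\sigma_u$, so $TD^k(u)=0$ on $\{\sigma_u=\infty\}$. This contribution is therefore
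\[
\lesssim_p\sum_{|u|=k}\|D^k(u)\|_2\,\PP(\sigma_u<\infty)^{1/2}\le\delta_k\eps^{-1/2}.
\]
Summing over $k$ proves \eqref{eq:replace}.

Apply \eqref{eq:replace} with $y^v=g$. Then apply it with the two arguments interchanged and $y^v=f^{|v|}$, noting that $T^*=\pm T$. We obtain
\[
\Bigl|\E\Theta(Tf,g)-\sum_{|v|<n}\E\Theta_v\bigl(T(\alpha_v\rho),\alpha'_v\rho\bigr)\Bigr|\lesssim_pn^{2/3}.
\]

\emph{Step 3: the main term.} The summand at $v$ equals
\[
\E\int_0^\infty\sum_{r,s}A_{rs}\Theta_v\bigl(\partial_s(\alpha_v\rho),\partial_r(\alpha'_v\rho)\bigr)\ud t .
\]
On $\{\sigma_v>0\}\in\F_0$ we have $\rho_{\sigma_v}(v)\le\eps$. By It\^o's isometry, the part of the integral over $[0,\sigma_v]$ is $\lesssim_p\E\mathbf 1_{\sigma_v>0}|\rho_{\sigma_v}|_v^2\le2\eps\E\rho(v)$. These parts add up to $\lesssim_p\eps n=n^{2/3}$.

After $\sigma_v$ the integrand is $\alpha_v\alpha_v'\sum_{r,s}A_{rs}\Theta_v(\partial_s\rho,\partial_r\rho)$. It vanishes if $A$ is even and $v$ is skew, and also if $A$ is odd and $v$ is symmetric. Put $I_v=\E|\alpha_v\alpha'_v|\rho_{\sigma_v}(v)$. If $A$ is even and $v$ is symmetric, the part after $\sigma_v$ is at most $2I_v$ in absolute value, by It\^o's isometry and $|\rho|_v^2\le2\rho(v)$. If $A$ is odd and $v$ is skew, it is at most $I_v/\kappa$ by Lemma \ref{lem:triangle}.

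It remains to show that $\sum_{|v|=k}I_v\le\E V(f,g)$ for each $k$. Write $\sigma=\sigma_v$. The conditional H\"older inequality gives
\[
|f_\sigma(v)g_\sigma(v)|\le\E\bigl(|f|_1^p\rho^f(v)\big|\F_\sigma\bigr)^{1/p}\,\E\bigl(|g|_1^{p'}\rho^g(v)\big|\F_\sigma\bigr)^{1/p'}\,\rho^f_\sigma(v)^{1/p'}\rho^g_\sigma(v)^{1/p}.
\]
By Young's inequality, the product of the last two factors is at most $\rho_\sigma(v)$. Using Young's inequality again, $I_v\le\E\bigl(|f|_1^p\rho^f(v)/p+|g|_1^{p'}\rho^g(v)/p'\bigr)$. Now sum over $|v|=k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
The process $V_t=V(f_t,g_t)$ is continuous, $V_0\le1$, and $\E\sup_tV_t\lesssim_p1$ by Doob's inequality. For $j\ge1$ let $\eta_j$ be the first time that $V_t=2^j$. Then $\sum_j2^j\PP(\eta_j<\infty)\lesssim_p1$.

Fix an integer $J\ge1$ and keep the residue class of $j$ modulo $J$ which contributes least to this sum. Denote the corresponding times by $S_1\le S_2\le\dots$ and the levels by $r_1<r_2<\dots$. Put $S_0=0$ and $r_0=1$. Then
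\[
r_{i+1}\le2^Jr_i,\qquad \sum_{i\ge1}r_i\PP(S_i<\infty)\lesssim_p1/J .
\]
Split the time integral which represents $\E\Theta(T_Af,g)$ at the times $S_i$. For the $i$th piece, condition on $\{S_i<\infty\}$ and apply Lemma \ref{lem:bounded} to $f_{S_{i+1}}$ and $g_{S_{i+1}}$ in the filtration $(\F_{S_i+t})_{t\ge0}$. This gives
\[
|\E\Theta(T_Af,g)|\le K_A\sum_{i\ge0}\E\bigl(V_{S_{i+1}}\mathbf 1_{S_i<\infty}\bigr)+C_pn^{2/3}\sum_{i\ge0}r_{i+1}\PP(S_i<\infty).
\]
The first sum equals $\E V_\infty+\sum_{i\ge1}r_i\PP(S_i<\infty)$. As $K_A\le2n$, the right-hand side is at most $K_A+C_p'(n/J+2^Jn^{2/3})$. Let $J$ tend to infinity slowly with $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

On $\R^{\mathcal L}$ consider the Hilbert norm given by $\|x\|_H^2=\sum_{|v|<n}|x|_v^2$ and the seminorm $\|x\|_\Theta=\sup_{|y|_1\le1}|\Theta(x,y)|$. Let $X$ be $\R^{\mathcal L}$ with the norm
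\[
\|x\|_X:=\max\Bigl\{\|x\|_\Theta,\ \inf_{x=x'+x''}\bigl(|x'|_1+\|x''\|_H\bigr)\Bigr\}.
\]
Since $\|x\|_H\le\sqrt{2n}\,|x|_1$, we have
\[
\|x\|_\Theta\le\|x\|_X\le|x|_1,\qquad \|x\|_H\le\sqrt{2n}\,\|x\|_X,\qquad \|x\|_\Theta\le2\sqrt{2n}\,\|x\|_H .
\]

\emph{Step 1: upper bounds for $\beta_{p,X}$ and $\hbar_{p,X}$.} Decompose a simple $f$ as $f'+f''$ with $|f'|_1+\|f''\|_H\le\|f\|_X$ pointwise. Then
\[
\|T_Af\|_X\le\|T_Af'\|_\Theta+2\sqrt{2n}\,\|T_Af''\|_H+\|T_Af\|_H .
\]
By Proposition \ref{prop:tree} and duality, the first term has $L^p$-norm at most $(K_A+\eps_nn)\|f\|_{L^p(\Omega;X)}$. By the Burkholder--Davis--Gundy inequalities, $T_A$ has norm $\lesssim_p1$ on $L^p(\Omega;H)$. Hence \eqref{eq:brown} gives, as $n\to\infty$,
\begin{equation}\label{eq:exupper}
\beta_{p,X}\le2n_1+o(n),\qquad \hbar_{p,X}\le n_2/\kappa+o(n).
\end{equation}

\emph{Step 2: a lower bound for $\tau_{p,X}$.} Let $u_v$ be the uniform probability vector on the leaves below $v$, and let $\omega$ be a uniformly distributed leaf. Then $f_k=u_{\omega|k}$ is a martingale with $|f_n|_1=1$. Let $d_k=f_k-f_{k-1}$ and
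\[
e_k:=(-1)^kd_k\quad(k\le n_1),\qquad e_k:=u_{\omega_1\ldots\omega_{k-1}(\omega_k+1)}-f_{k-1}\quad(k>n_1).
\]
For $k>n_1$ the variables $d_k$ and $e_k$ have the same conditional law. For $k\le n_1$, reveal $\omega_k$ one binary digit at a time, which splits $d_k$ into conditionally symmetric steps. Thus $\sum d_k$ and $\sum e_k$ are the terminal values of tangent martingales.

The number $s_k=\Theta(u_v,u_v)\in[-1,1]$ depends only on $k=|v|$. It is $0$ for $k\ge n_1$. For $k<n_1$ we have $s_k=(1-\frac1m)(-1)^k+\frac1ms_{k+1}$, so $|s_k-(-1)^k|\le2/m$. If $k\le n_1$, then $\E\Theta(e_k,d_k)=(-1)^k(s_k-s_{k-1})$. If $k>n_1$, then $\E\Theta(e_k,d_k)=1-s_{k-1}=1$, because $\Theta(u_{v(j+1)},u_{vj})=1$ at a skew node $v$. By \eqref{eq:start} and the orthogonality of martingale differences,
\begin{equation}\label{eq:exlower}
\tau_{p,X}\ge\E\Theta\Bigl(f_0+\sum_ke_k,f_n\Bigr)=s_0+\sum_k\E\Theta(e_k,d_k)\ge2n_1+n_2-4,
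\end{equation}
where we used $4n_1/m\le2$.

\emph{Step 3: conclusion.} Let $X_k$ be the space with $n_1=\lceil ak/2\rceil$ and $n_2=\lceil\kappa bk\rceil$. By \eqref{eq:exupper} and \eqref{eq:exlower},
\[
\limsup_k\frac{\beta_{p,X_k}}k\le a,\qquad\limsup_k\frac{\hbar_{p,X_k}}k\le b,\qquad\liminf_k\frac{\tau_{p,X_k}}k\ge a+\kappa b .
\]
Since $\tau_{p,X_k}\le\beta_{p,X_k}+\kappa\hbar_{p,X_k}$ by Theorem \ref{thm:upper}, all three limits exist and have the stated values. The last assertion follows from Theorem \ref{thm:upper} and the cases $(a,b)=(1,0)$ and $(a,b)=(0,1)$. \qed

\end{document}
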